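# The structure and integrability of Lie monoids and Lie categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every connected smooth monoid without boundary is real analytic and has a dense group of units. It is induced from a monoid on ℝᵐ with polynomial multiplication. We determine exactly which manifolds carry such a structure, extending the Cartan–Malcev–Iwasawa theorem from groups to monoids. The structure theorem extends to Lie categories with connected fibres and shows that their hom-sets are manifolds. We also prove that the Lie algebroid of every Lie category, with or without boundary, is integrable by a Lie groupoid, and that this fails if corners are allowed. These results answer the three questions on parallelizability, hom-sets and integrability posed by Grad.

## 1. Introduction

Following Ehresmann [E] and Grad [G1], a *Lie category* is a small category $C\rightrightarrows X$ with smooth structure maps. Here $C$ is a manifold, possibly with boundary, and $X$ is a manifold without boundary. The source and target maps $s,t$, and their restrictions to $\partial C$, are submersions. A *Lie monoid* is a Lie category with one object.

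Smooth means $C^\infty$, and manifolds are second countable. As is usual for Lie groupoids, $X$ and the fibres $C_x=s^{-1}(x)$, $C^x=t^{-1}(x)$ are Hausdorff, but $C$ need not be. We write $C_x^y=C_x\cap C^y$. The product $ab$ is defined when $s(a)=t(b)$, and $L_a,R_a$ denote translations. The *core* $\mathcal G$ is the groupoid of invertible arrows.

Grad [G1, Further research (i), (ii)] asks:

1. Is every Lie monoid parallelizable?
2. Are the hom-sets $C_x^y$ manifolds?
3. Can a Lie algebroid that is not integrable by a Lie groupoid be integrated by a Lie category?

### Previous results

If the units lie in the interior of $C$, the core is an open Lie groupoid [E], [G1, §3], and so it integrates the algebroid of $C$. Grad also proves integrability when $C$ is a wide Lie subcategory of a Lie groupoid of the same dimension. He answers questions 1 and 2 positively for wide Lie subcategories of Lie groupoids [G1, §6]; see also [G2].

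Automatic analyticity is known for *cancellative* semigroups on manifolds; see Hofmann's survey [Hf] of Hilbert's fifth problem for semigroups. The study of non-cancellative monoids on manifolds goes back to Mostert and Shields [MS]. Knowles [K] and Holmes [Hl] obtain decompositions relative to an idempotent that is given in advance. Grabowski and Rotkiewicz [GR] show that a smooth action of the particular monoid $(\mathbb R,\cdot)$ produces polynomial coordinates.

For irreducible *algebraic* monoids there is a global theory. Brion [B] describes them as induced varieties at a minimal idempotent, and shows that a smooth one with zero is an affine space. Our decomposition is modelled on his, but we assume neither algebraicity, nor density of the units, nor the existence of idempotents.

### New results

A *polynomial monoid* is a Lie monoid isomorphic to $\mathbb R^m$ with a multiplication given by polynomials. We write $F^\times$ for the unit group of a monoid $F$.

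**Theorem A.** *Let $M$ be a connected Lie monoid without boundary, with unit group $G$.*

1. *$M$ has a unique real-analytic structure, compatible with its smooth structure, in which multiplication is analytic. Smooth homomorphisms between such monoids are analytic.*
2. *$G$ is dense in $M$ and has finitely many components.*
3. *There is an idempotent $e$ such that $GeG$ is the smallest ideal of $M$ and $eMe$ is a Lie group. The submonoid $F=\{f:ef=e\}$ is polynomial, and multiplication induces a diffeomorphism $F\times_{F^\times}G\to M$. If $M$ has a zero, then $M$ is polynomial and is isomorphic to a real algebraic monoid of matrices.*
4. *$M$ is diffeomorphic to $(K\times\mathbb R^n)/\Gamma$, where $K$ is a compact connected Lie group and $\Gamma\subset K$ is a finite central subgroup acting linearly on $\mathbb R^n$. Conversely, every such manifold carries a Lie monoid structure.*

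Thus $M$ has the homotopy type of a compact Lie group and has a parallelizable finite cover. It is parallelizable if it is simply connected. It need not be parallelizable in general, since the Möbius band occurs in (4).

**Theorem B.** *Let $C$ be a Lie category without boundary whose source and target fibres are connected. For every object $x$ there is a polynomial submonoid $F\subset C_x^x$ such that multiplication induces a diffeomorphism*
$$F\times_{F^\times}\mathcal G^x\longrightarrow C^x .$$
*Consequently:*

- *the core is dense in every fibre;*
- *every arrow of full left rank is invertible;*
- *two objects joined by an arrow are isomorphic;*
- *every hom-set is a closed embedded submanifold.*

**Theorem C.** *The left and right Lie algebroids of any Lie category, with or without boundary, are integrable by Lie groupoids.*

Section 8 shows that the hypotheses matter. Theorem A(1) fails for $C^k$ monoids for every finite $k\ge1$. Without connectedness, any closed subset of $\mathbb R$ is a hom-set. Theorem C fails for categories with corners. Theorems A and B make no assertion when there is a boundary; the monoid $([0,\infty),+)$ has neither dense units nor a smallest ideal.

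Sections 2–5 prove Theorems A and B. Sections 6–7 prove Theorem C and are independent of them.

## 2. Idempotents

In this section $\partial C=\emptyset$, so $\mathcal G$ is an open Lie groupoid in $C$.

We use a standard fact about smooth retractions $p=p\circ p$ of a connected manifold. The image of $p$ is a closed connected submanifold, its tangent spaces are the images of $dp$, and $p$ has constant rank near it.

**Lemma 2.1.** *Let a Lie groupoid act on the right on a manifold. Let $c$ be a smooth path, defined on $[0,1]$, that is everywhere tangent to the orbits. Suppose the orbit dimension is constant along $c$. Then $c(\tau)=c(0)k(\tau)$ for a smooth path $k$ in the groupoid starting at a unit.*

*Proof.* The anchor of the action algebroid has constant rank along $c$, so $\dot c$ lifts to a smooth algebroid path. Every algebroid path of a Lie groupoid integrates to a path in the groupoid starting at a unit [CF1, Proposition 1.1]. Apply this to the action groupoid. ∎

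Let $l(a)=\operatorname{rank}d(L_a)_{1_{s(a)}}$ and $r(a)=\operatorname{rank}d(R_a)_{1_{t(a)}}$ be the left and right ranks of [G1].

The core acts on each target fibre by right multiplication. The orbit of $a$ has tangent space $\operatorname{im}d(L_a)_{1_{s(a)}}$, and $L_a$ has constant rank $l(a)$ on $\mathcal G^{s(a)}$. The chain rule and lower semicontinuity of rank give
$$l(ab)\le \operatorname{rank}d(L_a)_b\le l(a)\qquad\text{for } b\in\overline{\mathcal G^{s(a)}}. \tag{2.1}$$
Also $l(ab)\le l(b)$ for all composable $a,b$. The mirror statements hold for $r$.

Fix an object $x$ and put $G=\mathcal G_x^x$. Let $P$ be the set of endpoints of piecewise smooth paths in $C$ that start in $G$ and stay in $\overline G$. Multiplying paths pointwise shows that $P$ is a submonoid of $C_x^x$.

**Lemma 2.2.** *There is an idempotent $e\in P$ with $eP=eG$ and $Pe=Ge$.*

*Proof.* On $P$, neither rank increases under multiplication on either side. Multiplying a minimizer of $l$ by a minimizer of $r$ therefore gives an element $a\in P$ that minimizes both.

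Let $\gamma$ be a path as in the definition of $P$. By minimality, both inequalities in (2.1) are equalities for $b=\gamma(\tau)$. The image of $d(L_a)_{\gamma(\tau)}$ contains the tangent space to the orbit of $a\gamma(\tau)$, so it equals that space.

Lemma 2.1 now applies to each smooth piece of $a\gamma$. Hence $aP\subset a\mathcal G^x\cap C_x^x=aG$. Symmetrically, $Pa\subset Ga$.

We finish with Green's classical argument. Write $a^2=ag=g'a$ with $g,g'\in G$, and set $e=ag^{-1}$ and $e'=g'^{-1}a$. Then $ae=a=e'a$, so
$$e'=g'^{-1}ae=e'e=e'ag^{-1}=e .$$
Thus $e$ is idempotent. Moreover $eP\subset aG=eG$ and $Pe\subset Ga=Ge$. ∎

**Proposition 2.3.** *Suppose all source and target fibres are connected. Then, for every $x$ and every $e$ as in Lemma 2.2,*
$$eC^x=e\mathcal G^x,\qquad C_xe=\mathcal G_xe,\qquad s(C^x)=t(C_x)=O_x,$$
*where $O_x$ is the $\mathcal G$-orbit of $x$.*

*Proof.* We use induction on $\dim O_x$.

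Let $c\in\overline{\mathcal G^x}$ and $y=s(c)$. Since $s\circ L_c=s$, the image of $d(s|_{C^x})_c$ contains $T_yO_y$. By semicontinuity, this image has dimension at most $\dim O_x$. If $\dim O_y<\dim O_x$, the induction hypothesis gives $x\in t(C_y)=O_y$, which is absurd. Hence
$$\operatorname{im}d(s|_{C^x})_c=T_yO_y,\qquad \dim O_y=\dim O_x. \tag{2.2}$$

The set $Y=eC^x$ is the image of the retraction $L_e$, so it is a connected manifold. By (2.1),
$$\dim Y=\operatorname{rank}d(L_e)_e\le l(e).$$
Therefore $L_e:\mathcal G^x\to Y$ is a submersion, and $e\mathcal G^x$ is open in $Y$.

Suppose $e\mathcal G^x\ne Y$. Then there is a smooth path $c$ in $Y$ with
$$c(0)=e,\qquad c([0,1))\subset e\mathcal G^x,\qquad c(1)\notin e\mathcal G^x .$$
Since $e\in\overline G$, this path lies in $\overline{\mathcal G^x}$. By (2.2) and Lemma 2.1 for the action on $X$, there is a smooth path $k$ in $\mathcal G^x$ with $k(0)=1_x$ and $s\circ k=s\circ c$.

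The path $c(\tau)k(\tau)^{-1}$ starts at $e$ and lies in $eG\subset\overline G$ for $\tau<1$. Its endpoint $b$ therefore belongs to $P$, and $b=eb\in eP=eG$. This gives $c(1)=bk(1)\in e\mathcal G^x$, a contradiction.

So $eC^x=e\mathcal G^x$. Applying $s$ gives $s(C^x)=O_x$. The remaining assertions are symmetric. ∎

**Proposition 2.4.** *Under the same hypotheses, $F=\{f\in C^x:ef=e\}$ is a closed submanifold and a submonoid of $C_x^x$. It satisfies $F^\times=F\cap G$ and $e\in\overline{F^\times}$. Multiplication induces a diffeomorphism*
$$F\times_{F^\times}\mathcal G^x\longrightarrow C^x$$
*of fibre bundles over $Y=eC^x\cong F^\times\backslash\mathcal G^x$.*

*Proof.* The map $L_e:C^x\to Y$ is equivariant and $Y$ is a single orbit, so this map is a submersion. Hence its fibre $F$ is a closed submanifold. It is immediate that $F$ is a submonoid of $C_x^x$ with unit group $F\cap G$.

The surjective submersion $\mathcal G^x\to Y$, $k\mapsto ek$, has the $F^\times$-orbits as its fibres. It is thus a principal $F^\times$-bundle. For a local section $\kappa$ over $V\subset Y$, the map
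$$F\times V\to L_e^{-1}(V),\qquad (f,y)\mapsto f\kappa(y)$$
has the smooth inverse $c\mapsto(c\,\kappa(ec)^{-1},ec)$. This gives the diffeomorphism.

Finally, choose $\kappa$ with $\kappa(e)=1_x$, and choose $g_n\in G$ tending to $e$. Then the elements $g_n\kappa(eg_n)^{-1}$ lie in $F^\times$ and tend to $e$. ∎

## 3. Polynomial coordinates

The first three steps of the next proof are a version of the Poincaré–Dulac–Sternberg normal form argument for contractions [S].

**Proposition 3.1.** *Let $F$ be a Lie monoid without boundary. Suppose $e\in\overline{F^\times}$ satisfies $ef=e$ for all $f\in F$. Then $F$ is polynomial and is isomorphic to a real algebraic monoid of matrices. Moreover, $F^\times$ is the complement of the zero set of a nonzero polynomial.*

*Proof.* **Step 1: a contraction.** Let $\mathbb B$ be a closed coordinate ball centred at $e$. As $g\to e$, the map $L_g$ tends to the constant $e$ in $C^1(\mathbb B)$. So we can choose $g\in F^\times\cap\mathbb B$ such that $L_g$ maps $\mathbb B$ into its interior with Lipschitz constant at most $1/2$.

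Let $o$ be the fixed point of $L_g$ in $\mathbb B$. Then $|g^n-o|=O(2^{-n})$ and $g^ne\to o$. Passing to the limit in $g^nef=g^ne$ gives
$$of=o\qquad\text{for all }f\in F.$$
In particular $g^nf\to o$ for every $f$.

Define an automorphism $U$ of $C^\infty(F)$ by $(U\varphi)(f)=\varphi(gf)$. Call a function *finite* if it lies in a finite-dimensional $U$-invariant space. The finite functions form an algebra $\mathcal R$.

**Step 2: finite functions are determined by jets.** Let $\mathfrak m$ be the ideal of functions vanishing at $o$. By Hadamard's lemma, $\mathfrak m^k$ consists of the functions vanishing to order at least $k$.

For $\varphi\in\mathfrak m$, the smooth function $(a,f)\mapsto\varphi(af)$ vanishes when $a=o$. Hence $U^n\varphi=O(2^{-n})$, with all derivatives, on compact sets. Taking products gives
$$U^n\varphi=O(2^{-kn})\qquad\text{for }\varphi\in\mathfrak m^k$$
in the same sense.

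Complexify. For $|\lambda|>2^{-k}$, the series $-\sum_{n\ge0}\lambda^{-n-1}U^n$ inverts $U-\lambda$ on $\mathfrak m^k$. Consequently the generalized $\lambda$-eigenspace $E_\lambda$ of $U$ maps isomorphically onto the generalized $\lambda$-eigenspace in $C^\infty(F)/\mathfrak m^k$.

For $r>0$, let $\mathcal R_r$ be the space of real functions in $\bigoplus_{|\lambda|=r}E_\lambda$. We have shown that $\mathcal R_r$ is finite dimensional, and that $\mathcal R_r\cap\mathfrak m^k=0$ when $r>2^{-k}$. Since $U$ is an algebra automorphism,
$$\mathcal R=\bigoplus_{r>0}\mathcal R_r,\qquad \mathcal R_r\mathcal R_{r'}\subset\mathcal R_{rr'} .$$
Every $U$-invariant subspace of $\mathcal R$ is graded.

The eigenvalues of $U$ on $\mathfrak m/\mathfrak m^2$ are nonzero. Its generalized eigenvectors therefore lift, first modulo $\mathfrak m^k$ for large $k$, and then to finite functions. So we can choose $z_i\in\mathcal R_{r_i}\cap\mathfrak m$, $1\le i\le m$, whose differentials form a basis of $T_o^*F$.

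**Step 3: global coordinates.** Let $\varphi\in\mathcal R_r$ and choose $k$ with $2^{-k}<r$. Taylor's formula gives a polynomial $p$ with $\varphi-p(z)\in\mathfrak m^k$. Each monomial in $z$ is homogeneous for the grading. The component of $\varphi-p(z)$ in $\mathcal R_r$ lies in $\mathfrak m^k$, so it vanishes. Thus $\varphi$ is a polynomial in $z$, and
$$\mathcal R=\mathbb R[z_1,\dots,z_m]. \tag{3.1}$$
The $z_i$ are algebraically independent because they are local coordinates.

Since $U$ is an automorphism of $\mathcal R$, we have $z\circ L_g=\psi\circ z$ for a polynomial automorphism $\psi$ of $\mathbb R^m$. Now $U^nz_i\to0$ in the finite-dimensional space of polynomials $\mathcal R_{r_i}$. Hence $\psi^n(w)\to0$ for every $w\in\mathbb R^m$.

The map $z$ is a diffeomorphism from a neighbourhood of $o$ onto a neighbourhood of $0$. The identities $z=\psi^{-n}\circ z\circ L_g^n$ show that it is a local diffeomorphism everywhere, is injective, and is surjective. So $z:F\to\mathbb R^m$ is a diffeomorphism.

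**Step 4: the multiplication.** Right translations commute with $L_g$, so they preserve each $\mathcal R_r$. This gives a smooth representation
$$\pi:F\to\operatorname{End}(V),\qquad \pi(f)\varphi=\varphi\circ R_f,\qquad V=\mathbb R+\textstyle\sum_i\mathcal R_{r_i}.$$
Since $\pi(gf)=\pi(g)\pi(f)$, the entries of $\pi$ are finite functions, hence polynomials by (3.1). Therefore
$$z_i(f'f)=(\pi(f)z_i)(f')$$
is polynomial in $(f',f)$. Taking $f'=1$ shows that $\pi$ has a linear left inverse in the coordinates $z$. So $\pi$ is an embedding onto a real algebraic set.

**Step 5: units.** Suppose $\det\pi(f)\ne0$. Then the algebra endomorphism $R_f^*$ of $\mathcal R$ is surjective. It preserves the finite-dimensional graded pieces, so it is bijective. Hence $R_f$ is bijective.

Choose $f'$ with $f'f=1$. Then $ff'f=f$, and injectivity of $R_f$ gives $ff'=1$. Thus $F^\times=\{\det\pi\ne0\}$. ∎

In particular $F^\times$ is dense in $F$. It has finitely many components, being semialgebraic.

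**Remark 3.2.** Let $\Gamma\subset F^\times$ be a finite subgroup. Its right translations fix $o$ and preserve each $\mathcal R_r$. Choose the $z_i$ as bases of $\Gamma$-invariant complements to $\mathcal R_r\cap\mathfrak m^2$ in $\mathcal R_r\cap\mathfrak m$. Then the right action of $\Gamma$ on $F\cong\mathbb R^m$ is linear.

**Proof of Theorem B.** Propositions 2.4 and 3.1 give the diffeomorphism. Density of $F^\times$ in $F$ gives density of $\mathcal G^x$ in $C^x$. The same holds for source fibres by symmetry.

If $c$ has full left rank, its orbit $c\,\mathcal G^{s(c)}$ is open in $C^{t(c)}$. It therefore meets the core, so $c$ is invertible.

The assertion about objects is in Proposition 2.3.

Finally, $C_y^x$ corresponds to $F\times_{F^\times}\mathcal G_y^x$. This is a closed embedded submanifold because $\mathcal G_y^x$ is a closed embedded $F^\times$-invariant submanifold of $\mathcal G^x$. ∎

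**Proof of Theorem A(2), (3).** Apply the above with one object. The quotient $F^\times\backslash G\cong eM$ is connected, so
$$G=F^\times G^\circ, \tag{3.2}$$
where $G^\circ$ is the identity component. Thus $G$ has finitely many components.

The retract $H=eMe$ is a connected Lie monoid with identity $e$. Each $h\in H$ has the form $ea$ with $a\in G$, and then $h(ea^{-1}e)=ha^{-1}e=e$. So $H$ is a group, hence a Lie group.

For any $y\in M$, the element $eye$ is invertible in $H$, so $e\in MyM$. Thus the smallest ideal is $MeM=(Me)(eM)=GeG$. If $M$ has a zero, then $e$ is that zero and $F=M$. ∎

## 4. Analyticity

We prove Theorem A(1), keeping the notation $F,g,o,U$ of Section 3.

### Existence

Give $F$ its polynomial coordinates and $G$ its usual analytic structure. The two resulting analytic group structures on $F^\times$ agree, because a Lie group has only one.

Hence $M=F\times_{F^\times}G$ is an analytic manifold, and $F\times G\to M$ is a surjective analytic submersion. The left action of $F$ and the right action of $G$ on $M$ are analytic. We must show that the left action of $G$ is analytic.

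Let $\mathfrak q$ be a complement to the Lie algebra of $F^\times$ in $\mathfrak g=T_1M$. We write $f\xi=dL_f(\xi)$ and $\xi f=dR_f(\xi)$. For $f\in F$ we have $T_fM=T_fF\oplus f\mathfrak q$. So for $\xi\in\mathfrak g$ there is a unique decomposition
$$\xi f=v_\xi(f)+f\,\eta_\xi(f).$$
Here $v_\xi$ is a smooth vector field on $F$ and $\eta_\xi:F\to\mathfrak q$ is smooth. Both depend linearly on $\xi$.

Apply $dL_g$ to this identity. Since $g(\xi f)=(\operatorname{Ad}_g\xi)(gf)$, uniqueness gives
$$U\eta_\xi=\eta_{\operatorname{Ad}_g^{-1}\xi},\qquad U(v_\xi\varphi)=v_{\operatorname{Ad}_g^{-1}\xi}(U\varphi).$$
So the components of $\eta_\xi$ are finite functions, and $v_\xi$ maps finite functions to finite functions. By (3.1), both $\eta_\xi$ and $v_\xi$ are polynomial.

It follows that $(f,a)\mapsto\xi fa$ is an analytic map $F\times G\to TM$. Hence the vector field $y\mapsto\xi y$ on $M$ is analytic. By analytic dependence of flows, the left action of $G^\circ$ is analytic. By (3.2), so is the left action of $G$.

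Finally, $(f,a,y)\mapsto f(ay)$ is analytic on $F\times G\times M$. It descends to the multiplication of $M$, which is therefore analytic.

### Homomorphisms and uniqueness

Let $\phi:M\to M'$ be a smooth homomorphism into any analytic monoid without boundary. Its restriction to $G$ is a homomorphism of Lie groups, hence analytic. Since $\phi(fa)=\phi(f)\phi(a)$, it suffices to treat $\phi|_F$.

Put $o'=\phi(o)$ and $g'=\phi(g)$. The analytic retraction $L_{o'}$ has constant rank near $o'$. So the set $F'=\{y:o'y=o'\}$, which contains $\phi(F)$, is an analytic submanifold near $o'$.

The map $L_{g'}$ is an automorphism of the germ $(F',o')$. Since $g'^n\to o'$, its iterates tend to a constant in $C^1$. Its eigenvalues at $o'$ therefore have modulus less than one. In a suitable chart and norm, it extends holomorphically to a complex ball on which $|L_{g'}(\zeta)|\le\theta|\zeta|$, with $\theta<1$.

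By the Schwarz lemma, composition with $L_{g'}$ has norm at most $\theta^k$ on the bounded holomorphic functions vanishing to order $k$. The series argument of Step 2 thus applies to bounded holomorphic functions. It gives an analytic immersion germ $w:(F',o')\to\mathbb C^N$ and an invertible matrix $\Lambda$ with
$$w\circ L_{g'}=\Lambda w .$$

The expression $\Lambda^{-n}w(\phi(g^nf))$ is independent of $n$ for large $n$. It defines a smooth map on $F$ that extends $w\circ\phi$. Its components are finite functions, hence polynomials. Therefore $\phi|_F$ is analytic near $o$. The identity $\phi(f)=g'^{-n}\phi(g^nf)$ makes it analytic everywhere.

Applying this result to the identity map proves uniqueness of the analytic structure. ∎

## 5. Which manifolds are monoids

We prove Theorem A(4), using two classical results.

- **Cartan–Malcev–Iwasawa theory** [Ho, Chapter XV]. A Lie group with finitely many components is diffeomorphic to the product of a maximal compact subgroup and a Euclidean space. Under a quotient by a closed normal subgroup with finitely many components, maximal compact subgroups map onto maximal compact subgroups.
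- **The Brown–Stallings lemma** [Mi]. If every compact subset of a manifold lies in an open set diffeomorphic to Euclidean space, then the manifold is diffeomorphic to Euclidean space.

**The base $eM$.** Let $H=eMe$ and $Z=\{y\in eM:ye=e\}$. The set $Z$ is the image of the smooth retraction $y\mapsto(ye)^{-1}y$ of $eM$, where the inverse is taken in $H$. So $Z$ is a submanifold. Multiplication $H\times Z\to eM$ is a diffeomorphism, with inverse $y\mapsto(ye,(ye)^{-1}y)$.

By the mirror of Proposition 2.4, there are units $b_n\to e$ with $b_ne=e$. The maps $R_{b_n}$ are diffeomorphisms of $Z$, and they converge to the constant $e$ uniformly on compact sets. By the Brown–Stallings lemma, $Z$ is a Euclidean space. So for any maximal compact subgroup $K_H\subset H$,
$$eM\cong K_H\times\mathbb R^q,$$
with $K_H$ corresponding to $K_H\times\{0\}$.

**A compact group of units.** Let $Q=\{a\in G:ea\in H\}$. For $a,b\in Q$ we have $eab=(ea)(eb)$ and $ea^{-1}=(ea)^{-1}$. Thus $Q$ is a closed subgroup, and $a\mapsto ea$ is a homomorphism $Q\to H$. It is onto because $H\subset eG$, and its kernel is $F^\times$. In particular $Q$ has finitely many components.

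The identity component of a maximal compact subgroup of $Q$ therefore maps onto a maximal compact subgroup $K_H$ of $H$. In a compact connected Lie group, every closed normal subgroup has a closed connected complement up to finite intersection. So there is a compact connected subgroup $K\subset Q$ for which $K\to K_H$ is a finite covering. Its kernel $\Gamma=K\cap F^\times$ is central in $K$.

**Conclusion.** The bundle $M\to eM\cong K_H\times\mathbb R^q$ is the pullback of its restriction to $K_H$. That restriction is $F\times_\Gamma K$. By Remark 3.2, $\Gamma$ acts linearly on $F\cong\mathbb R^m$. Hence
$$M\cong (K\times\mathbb R^{m+q})/\Gamma .$$

Conversely, a real representation of a finite abelian group $\Gamma$ is isomorphic to an algebra $V=\mathbb R^a\times\mathbb C^b$ on which $\Gamma$ acts through a homomorphism $\chi:\Gamma\to V^\times$. The graph of $\chi$ is a finite central group of units in the monoid $K\times V$, and it acts freely. The quotient $(K\times V)/\Gamma$ is a connected Lie monoid. This completes the proof of Theorem A. ∎

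## 6. Chains of divisors

The idea for Theorem C is to embed a neighbourhood of the units, compatibly with products, in an abstract groupoid. Cancellative categories need not embed in groupoids. We show that they do once each arrow is equipped with a chain of divisors.

Call a category $D$ *rigid* if it is cancellative on both sides and $ab=a'b'$ implies $a'\in aD$ or $a\in a'D$. For monoids, the next lemma is due to Doss [D]. We prove the version for categories.

**Lemma 6.1.** *A small rigid category $D$ embeds in a groupoid with the same objects.*

*Proof.* A right $D$-set is a set $Y=\bigsqcup_xY_x$ with a unital associative action by maps $Y_{t(d)}\to Y_{s(d)}$, $y\mapsto yd$. Call it *good* if
$$yd=y'd\Rightarrow y=y',\qquad yd=yd'\Rightarrow d=d'.$$
The $D$-set $D$ is good.

Let $Y$ be good, $a\in D$ and $y\in Y_{s(a)}$. We construct a good $Y'\supset Y$ with $y\in Y'a$.

Consider triples $(p,q,z)$ with $a=pq$ and $y=zq$, where $z\in Y$. One such triple is $(a,1,y)$. Each triple defines an injective equivariant map
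$$pD\to Y,\qquad pr\mapsto zr .$$
Given two triples, rigidity gives $p'=pw$, after possibly exchanging them. Cancelling gives $q=wq'$ and then $z'=zw$. So the domains of these maps are nested and the maps are compatible. Their union is an injective equivariant map $I\to Y$, defined on a sub-$D$-set $I\subset D^{t(a)}$.

Glue $D^{t(a)}$ to $Y$ along this map to obtain $Y'$. In $Y'$ we have $y=1_{t(a)}a$.

Both pieces of $Y'$ are good. It remains to exclude an equality $db=y'b$ with $d\in D^{t(a)}\setminus I$ and $y'\in Y$. Such an equality means that $db=pr$ and $zr=y'b$ for some triple $(p,q,z)$ and some $r$. Since $d\notin pD$, rigidity gives $p=dw$. Then $b=wr$ and $z=y'w$. Thus $(d,wq,y')$ is a triple, contradicting $d\notin I$.

Unions of chains of good sets are good. Iterating the construction transfinitely gives a good $Y\supset D$ on which every arrow acts bijectively. Distinct arrows act differently. So $D$ embeds in the groupoid whose arrows from $x$ to $x'$ are the bijections $Y_{x'}\to Y_x$. ∎

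Let $S$ be a cancellative category. Define $D(S)$ to consist of pairs $(c,\mathcal J)$ as follows: $c$ is an arrow of $S$, and $\mathcal J$ is a set of principal right ideals $aS$, totally ordered by inclusion, with largest member $1_{t(c)}S$ and smallest member $cS$. The product
$$(c,\mathcal J)(c',\mathcal J')=(cc',\ \mathcal J\cup c\mathcal J')$$
makes $D(S)$ a category with the same objects as $S$.

**Lemma 6.2.** *$D(S)$ is rigid.*

*Proof.* Suppose $(c,\mathcal J)(c',\mathcal J')=(c'',\mathcal J'')$. Then
$$\mathcal J=\{I\in\mathcal J'':I\supset cS\},\qquad c\mathcal J'=\{I\in\mathcal J'':I\subset cS\}. \tag{6.1}$$
The map $I\mapsto cI$ is an order embedding. So a factorization of $(c'',\mathcal J'')$ is determined by $c$, or equivalently by $c'$. This proves cancellativity.

Take a second factorization, with first factor $(d,\mathcal K)$. The ideals $cS$ and $dS$ both lie in $\mathcal J''$, so we may assume $d=cw$. By (6.1), $wS\in\mathcal J'$ and
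$$(d,\mathcal K)=(c,\mathcal J)\,\bigl(w,\{I\in\mathcal J':I\supset wS\}\bigr).\qquad∎$$

## 7. Integrability

Let $C$ be any Lie category. Its left algebroid is $A=\ker dt|_X$, with anchor $\rho=ds$ and the bracket of left-invariant vector fields [G1, §4]. For $\alpha\in A_{s(c)}$ write $c\alpha=dL_c(\alpha)$. For a section $\alpha$, write $\alpha^L$ for its left-invariant extension.

It suffices to prove that $A$ is integrable, since the right algebroid is the left algebroid of the opposite category.

### 7.1. Reduction to units in the boundary

Let $X_\partial=\{x:1_x\in\partial C\}$, a closed set. For $x\in X_\partial$, the space $B_x=A_x\cap T\partial C$ is a hyperplane in $A_x$, because $t|_{\partial C}$ is a submersion.

Suppose $c\in\partial C$, and $\alpha\in A_{s(c)}$ is the velocity of a two-sided curve in $C^{s(c)}$. Then $c\alpha$ is the velocity of a two-sided curve through a boundary point, so it is tangent to $\partial C$. This applies to every $\alpha$ if $s(c)\notin X_\partial$, and to $\alpha\in B_{s(c)}$ otherwise.

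Suppose $x\in X_\partial$ were a limit of points $x_n\notin X_\partial$. Since $s|_{\partial C}$ is a submersion, there would be $c_n\in\partial C$ with $s(c_n)=x_n$ and $c_n\to1_x$. Continuity would give $A_x\subset T\partial C$, a contradiction. So $X_\partial$ is open and closed.

Over $X\setminus X_\partial$ the core is open and integrates $A$. From now on we therefore assume that all units lie in $\partial C$. Then every invertible arrow $g$ lies in $\partial C$, because $L_g$ is a diffeomorphism of fibres.

### 7.2. Small arrows

A statement holds for *small* arrows if it holds for all arrows in some neighbourhood of the units.

Statements about arrows sharing an endpoint can be checked near each unit separately. Indeed, suppose open sets $V_i\subset C$ cover the units. Choose a locally finite closed cover $(X_i)$ of $X$ whose units satisfy $1_{X_i}\subset V_i$. Then
$$\{c:\ c\in V_i\text{ whenever }s(c)\in X_i\text{ or }t(c)\in X_i\}$$
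is a neighbourhood of the units, and its arrows with a given endpoint all lie in one $V_i$.

If $\gamma$ is the integral curve of $\alpha^L$ starting at $1_x$, then $b\gamma$ is the integral curve starting at $b\in C_x$. These curves lie in target fibres, which are Hausdorff. They are therefore unique in both time directions.

Choose a section $\nu$ of $A$ pointing strictly inward. Let $\epsilon_\tau(x)$, for small $\tau\ge0$, be the integral curve of $\nu^L$ starting at $1_x$. Then
$$\epsilon_{\tau+\sigma}(x)=\epsilon_\tau(x)\,\epsilon_\sigma\bigl(s(\epsilon_\tau(x))\bigr). \tag{7.1}$$

**Lemma 7.1.**

(a) *Small arrows in $\partial C$ are invertible, and inversion is smooth on them.*

(b) *Every small arrow has a unique expression $c=\epsilon_\tau(t(c))\,g$ with $(\tau,g)$ near $\{0\}\times X$ in $[0,\infty)\times\partial C$. Both $h(c):=\tau$ and $g$ depend smoothly on $c$.*

(c) *Small arrows are cancellable on both sides in the whole category $C$.*

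(d) *Let $W$ be a neighbourhood of the units. Any two sufficiently small arrows $c,c'$ with the same source satisfy $c'=dc$ or $c=dc'$ for some $d\in W$.*

*Proof.* (a) Let $(\beta_i)$ be a local frame of $B$. By §7.1, the fields $\beta_i^L$ are tangent to $\partial C$. Let $E(x,\lambda)$ be the time-one flow of $\sum\lambda_i\beta_i^L$ from $1_x$. By the inverse function theorem, $E$ is a local parametrization of $\partial C$ near $\lambda=0$.

Put $y=s(E(x,\lambda))$. Flowing back gives $E(x,\lambda)E(y,-\lambda)=1_x$. The same argument gives $E(y,-\lambda)E(x,\lambda)=1_y$.

(b) The map $s\circ\epsilon_\tau$ is the flow of $\rho(\nu)$. So for $(\tau,g)$ near $\{0\}\times X$ there is a unique $x$ with $s(\epsilon_\tau(x))=t(g)$.

The map $(\tau,g)\mapsto\epsilon_\tau(x)g$ is the identity of $\partial C$ at $\tau=0$. At a unit, its $\tau$-derivative equals $\nu$ modulo vectors tangent to the units. It is therefore a local diffeomorphism of manifolds with boundary there. Since $x$ is recovered as the target of the image, the shrinking argument above makes the map injective near $\{0\}\times X$.

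(c) If $b\epsilon_\tau(x)=b'\epsilon_\tau(x)$, backward uniqueness of integral curves gives $b=b'$. By (a) and (b), small arrows can be cancelled on the right. The opposite category gives cancellation on the left.

(d) Apply (b) to the opposite category. This gives $c=g\,\epsilon'_\tau(x)$ and $c'=g'\epsilon'_{\tau'}(x)$, where $\epsilon'$ comes from a right-invariant field. Suppose $\tau'\ge\tau$. By the mirror of (7.1), $c'=dc$ with
$$d=g'\,\epsilon'_{\tau'-\tau}(s(g))\,g^{-1}.$$
This arrow tends to a unit when $c$ and $c'$ do. ∎

**Proposition 7.2.** *There are a neighbourhood $W$ of the units, an abstract groupoid $\mathcal H\rightrightarrows X$, and an injective map $j$ from a neighbourhood of the units to $\mathcal H$, preserving source and target, such that*
$$j(cc')=j(c)j(c')\qquad\text{for all composable }c,c'\in W .$$

*Proof.* Let $S\subset C$ be the subcategory of arrows cancellable on both sides. It contains all small arrows and all invertible ones. For small $c$, put
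$$\mathcal J_c=\{\epsilon_\sigma(t(c))S:\ 0\le\sigma\le h(c)\}.$$
By (7.1) this is a chain. By Lemma 7.1(b), its smallest member is
$$\epsilon_{h(c)}(t(c))S=cS. \tag{7.2}$$
Hence $(c,\mathcal J_c)\in D(S)$.

We have $\nu^Lh=1$ at the units, so $\nu^Lh>0$ near them. Uniqueness in Lemma 7.1(b) gives $h(cg)=h(c)$ for small $c$ and small $g\in\partial C$.

Let $c,c'$ be small and composable, and consider the curve
$$\sigma\mapsto c\,\epsilon_\sigma(s(c)),\qquad 0\le\sigma\le h(c').$$
It is an integral curve of $\nu^L$ and stays near the units. Along it, $h$ increases continuously from $h(c)$ to $h(c\,\epsilon_{h(c')}(s(c)))=h(cc')$. Applying (7.2) at each of its points gives
$$c\mathcal J_{c'}=\{\epsilon_\sigma(t(c))S:\ h(c)\le\sigma\le h(cc')\}.$$
Thus $\mathcal J_{cc'}=\mathcal J_c\cup c\mathcal J_{c'}$.

So the injective map $c\mapsto(c,\mathcal J_c)$ preserves products of small arrows. Compose it with the embedding of $D(S)$ in a groupoid given by Lemmas 6.1 and 6.2. ∎

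### 7.3. Proof of Theorem C

We use the Crainic–Fernandes criterion [CF1, Theorem 4.1], with homotopies described as in [CF2]. Let $\Sigma=[0,1]^2$. The monodromy group $N_x$ consists of the central elements $v\in\ker\rho_x$ whose constant path is null-homotopic. This means that there is a Lie algebroid morphism $\Phi:T\Sigma\to A$ such that:

- $\Phi(\partial_\tau)=v$ along the edge $[0,1]\times\{0\}$;
- $\Phi$ vanishes on vectors tangent to the other three edges.

The criterion says that $A$ is integrable if and only if every point of its zero section has a neighbourhood containing no nonzero element of $\bigcup_xN_x$.

Choose an open neighbourhood $W'\subset W$ of the units on which Lemma 7.1(d) holds for $W$, and put $\Omega=W'\setminus\partial C$. Then $s:\Omega\to X$ is a surjective submersion, and $A$ acts on it by $\alpha\mapsto\alpha^L$.

**Claim.** *Let $v\in N_x$. Every path $\gamma:[0,1]\to\Omega\cap C_x$ with $\dot\gamma=\gamma v$ is closed.*

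Let $\Phi$ be a null-homotopy of $v$, with base map $f:\Sigma\to X$. A *development* is a map $\delta$ from a connected open subset of $\Sigma$ to $\Omega$ such that
$$s\circ\delta=f,\qquad d\delta=\delta\,\Phi .$$
Note that $t\circ\delta$ is constant. Pulling back the action of $A$ along the morphism $\Phi$ gives a flat connection on $\Sigma\times_X\Omega\to\Sigma$. Developments are its horizontal sections. By the Frobenius theorem, there is a unique germ of development at $p$ with any prescribed value in $\Omega\cap C_{f(p)}$.

Let $\delta,\delta'$ be developments near $p$. After possibly exchanging them, $\delta'(p)=b\,\delta(p)$ with $b\in W$. Left invariance and uniqueness give $\delta'=b\,\delta$ near $p$. Hence
$$j\circ\delta'=j(b)\,(j\circ\delta)\qquad\text{near }p .$$

Call a germ of a map $\Sigma\to\mathcal H$ *admissible* if it has the form $k\,(j\circ\delta)$ for a constant $k\in\mathcal H$ and a development $\delta$. By the last formula, any one development supplies all admissible germs over its domain, and $k$ is uniquely determined. So the admissible germs form a locally constant sheaf with nonempty stalks. Since $\Sigma$ is simply connected, there is a map $J:\Sigma\to\mathcal H$ all of whose germs are admissible.

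Developments are locally constant along the three edges on which $\Phi$ vanishes. Therefore $J(0,0)=J(1,0)$.

On the remaining edge, $\gamma$ is locally the restriction of a development. Hence $J(\tau,0)\,j(\gamma(\tau))^{-1}$ is constant. It follows that $j(\gamma(0))=j(\gamma(1))$. Injectivity of $j$ proves the claim.

Now fix $x_0\in X$, a point $c_0\in\Omega\cap C_{x_0}$, and a frame $(\alpha_i)$ of $A$ near $x_0$. Let $E(c,\lambda)$ be the time-one flow of $\sum\lambda_i\alpha_i^L$ from $c$. Taking $c_0$ close enough to $1_{x_0}$, the vectors $\alpha_i^L(c_0)$ are independent. So $(c,\lambda)\mapsto(c,E(c,\lambda))$ is an immersion at $(c_0,0)$.

Choose a neighbourhood $\Omega_0\times\mathbb B$ of $(c_0,0)$ on which this map is injective and the flow lines stay in $\Omega$ up to time one.

Suppose $x=s(c)$ with $c\in\Omega_0$, and $v=\sum\lambda_i\alpha_i(x)\in N_x$ with $\lambda\in\mathbb B$. Since $\rho(v)=0$, the flow line from $c$ stays in $C_x$ and solves $\dot\gamma=\gamma v$. The claim gives $E(c,\lambda)=c=E(c,0)$, so $\lambda=0$.

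The set $s(\Omega_0)$ is a neighbourhood of $x_0$. The criterion is therefore satisfied, and $A$ is integrable. ∎

## 8. Examples

### 8.1. A non-parallelizable monoid

Let $S^1$ and $\mathbb R$ carry their multiplications. The quotient $(S^1\times\mathbb R)/\{\pm(1,1)\}$ is a connected commutative Lie monoid. It is the open Möbius band, so question 1 has a negative answer. Theorem A(4) shows that, for connected monoids without boundary, the failure always disappears on a finite cover.

### 8.2. Arbitrary hom-sets

Let $\varphi:\mathbb R\to\mathbb R$ be smooth, and let $X=X_0\sqcup X_1$ be two copies of $\mathbb R$. Start with the trivial bundle of groups $X\times(\mathbb R,+)$. Add a component $\mathbb R^2$ of arrows, with
$$s(a,b)=a\in X_0,\qquad t(a,b)=a+\varphi(b)\in X_1 .$$
Let the groups act trivially on these arrows.

This is a Lie category without boundary. Its hom-set from $0\in X_0$ to $0\in X_1$ is $\varphi^{-1}(0)$, which can be any closed subset of $\mathbb R$. So question 2 has a negative answer in general, and a positive answer under the hypotheses of Theorem B.

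### 8.3. Finite differentiability does not suffice

Let $\alpha>k\ge1$, with $\alpha$ not an integer. The formula
$$(a,b)(a',b')=(aa',\ b+|a|^\alpha b')$$
defines a $C^k$ monoid on $\mathbb R^2$. Suppose it were $C^1$-isomorphic to a smooth monoid.

Put $o=(0,0)$. The map $R_o$ has constant rank one, so $\{y:yo=o\}=\{(a,0)\}$ would be a smooth curve. The function $\det d(L_y)_o=a|a|^\alpha$ would be smooth on this curve. But it vanishes to the non-integer order $1+\alpha$ in every $C^1$ coordinate, which is impossible.

Thus, unlike for groups, no finite order of differentiability implies analyticity.

### 8.4. A non-integrable algebroid from a category with corners

Order $\mathbb R^4$ coordinatewise, and let $\Pi=\{\sum x_i=0\}$. Fix distinct points $p,q\in\Pi$. Let $X$ be the open set of points comparable to neither $p$ nor $q$. It has three immediate properties:

- if $x\le z\le y$ and $x,y\in X$, then $z\in X$;
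- $X$ contains $\Pi\setminus\{p,q\}$;
- orthogonal projection maps $X$ onto $\Pi\setminus\{p,q\}$.

On $\Pi\setminus\{p,q\}$ choose a closed 2-form with periods $1$ and $\sqrt2$ on small spheres around $p$ and $q$. Let $\omega$ be its pullback to $X$. Define
$$C=\{(y,x,r)\in X\times X\times\mathbb R:\ x\le y\},$$
$$(z,y,r)(y,x,r')=\Bigl(z,\ x,\ r+r'+\int_{[z,y,x]}\omega\Bigr),$$
where $[z,y,x]$ is the oriented affine triangle.

The simplex spanned by an increasing sequence of points of $X$ lies in $X$, by the first property. So the product is well defined, and it is associative by Stokes' theorem. The space $C$ is a Hausdorff manifold with corners, being open in $\mathbb R^4\times[0,\infty)^4\times\mathbb R$. The structure maps are smooth, and $s,t$ are submersions on every stratum.

The left algebroid has underlying bundle $TX\oplus\mathbb R$. The left-invariant extension of a section $(v,a)$, at the point $(z,y,r)$, is
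$$\bigl(0,\ v(y),\ a(y)+\beta_z(v(y))\bigr),$$
where $\beta_z$ is the radial primitive of $\omega$ centred at $z$. Since $d\beta_z=\omega$, the bracket is
$$[(v,a),(w,b)]=\bigl([v,w],\ v(b)-w(a)+\omega(v,w)\bigr).$$

This is the Almeida–Molino algebroid of $\omega$. Its monodromy groups are the groups of spherical periods of $\omega$ [AM], [CF1]. Here they contain the dense subgroup $\mathbb Z+\sqrt2\,\mathbb Z$ of $\mathbb R$, so the algebroid is not integrable by a Lie groupoid.

Question 3 therefore has a negative answer for Lie categories as Grad defines them, and a positive answer once corners are allowed.
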